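\documentclass{amsart}

\usepackage{amssymb, amsmath}
\usepackage{mathrsfs}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor={blue},citecolor={blue}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\calL}{{\mathscr L}}
\newcommand{\calF}{{\mathscr F}}
\newcommand{\calE}{{\mathscr E}}
\newcommand{\one}{{\bf 1}}
\newcommand{\embed}{\hookrightarrow}
\newcommand{\wt}{\widetilde}
\newcommand{\fa}{{\mathfrak a}}

\allowdisplaybreaks

\begin{document}

\title{Prescribing the domains of a sectorial operator}
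\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the triples of Hilbert spaces $V\embed X\embed V_-$ for which there is a sectorial operator $A$ on $X$ with $D(A^{1/2})=V$ and $\|A^{-1/2}x\|_X\eqsim\|x\|_{V_-}$. The criterion involves only the three norms, and it solves the Hilbert space case of the sectorial compatibility problem of Shakhmurov and Shahmurov. The operator can always be taken to be a Schauder multiplier of angle zero. The same criterion describes the possible domains of a semigroup generator and its adjoint, and the possible pairs of operator domain and form domain of a coercive form. For Banach spaces we solve the problem up to a direct summand.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about an inverse problem for sectorial operators. An invertible sectorial operator $A$ on a Banach space $X$ determines a triple
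\[V\embed X\embed V_-,\]
where $V=D(A^{1/2})$ and $V_-$ is the completion of $X$ in the norm $\|A^{-1/2}x\|_X$. These are the spaces of the weak formulation of $u'+Au=f$. For a stochastic evolution equation they contain the solution, the diffusion term and the drift, respectively. A triple which arises in this way is called \emph{sectorially compatible}. We want to recognize such triples from their norms.

The question which spaces can be prescribed as the domain of a generator goes back to Lions \cite{Lions59} (see the historical remarks in \cite[Section 1.1]{SS}). For two Hilbert spaces $V\embed X$ there is no obstruction, since a self-adjoint operator does the job. For three Hilbert spaces this is no longer so. Shakhmurov and Shahmurov \cite[Section 11, Problem 2]{SS} ask for an intrinsic criterion for sectorial compatibility, and they point out that the problem is open already for Hilbert spaces. They show that every compatible triple satisfies
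\begin{equation}\label{eq:sandwich}
(V_-,V)_{\frac12,1}\embed X\embed (V_-,V)_{\frac12,\infty}.
\end{equation}
For Hilbert triples they prove that \eqref{eq:sandwich} is sufficient if the two embedding metrics commute or have blocks of bounded dimension, but not in general (see \cite[Section 5]{SS}). They also characterize the Hilbert triples which come from an operator with bounded imaginary powers. By the work of Auscher, McIntosh and Nahmod \cite{AMN}, this is the case $X=[V_-,V]_{1/2}$. In all other cases one has to construct an operator without a bounded $H^\infty$-calculus which has exactly the given domains.

In Section \ref{s:hilbert} we show that a triple of Hilbert spaces is sectorially compatible if and only if there is a constant $C$ such that
\begin{equation}\label{eq:moment}
\|v\|_X^2\leq C\|v\|_V\|v\|_{V_-},\qquad v\in V,
\end{equation}
and
\begin{equation}\label{eq:split}
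\inf_{v\in V}\Big(t\|v\|_V+\|v\|_X+t^{-1}\|x-v\|_{V_-}\Big)\leq C\|x\|_X,\qquad x\in X,\ t>0.
\end{equation}
Without the middle term in \eqref{eq:split}, these two conditions are a restatement of \eqref{eq:sandwich}. The operator which we construct is diagonal with respect to a Schauder decomposition and has eigenvalues $4^k$. Operators of this kind are a familiar source of counterexamples (see e.g.\ \cite{AV,BC,LeM}). It turns out that they produce all compatible Hilbert triples. In Sections \ref{s:consequences} and \ref{s:forms} we obtain the following further results for Hilbert spaces:
\begin{itemize}
\item a description of all pairs $(D(G),D(G^*))$, where $G$ generates a strongly continuous semigroup;
\item a description of the triples which carry an operator with stochastic maximal regularity;
\item for a model triple with $X=L^2(\T,w)$, the criterion is Muckenhoupt's condition $w\in A_2$;
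\item $V$ is the domain of an operator in $V_-$ associated with a coercive form on $X$ if and only if \eqref{eq:moment} and \eqref{eq:split} hold;
\item every counterexample to Kato's square root conjecture for coercive forms carries a conditional Schauder decomposition of the form domain, and every conditional decomposition gives such a counterexample.
\end{itemize}
The closest earlier result on the first item that we know of is due to Arlinski\u{\i} and Tretter \cite{AT}, who determined the possible sizes of $D(G)\cap D(G^*)$. The first counterexample to the conjecture in the last item, which stems from \cite{Kato}, was found by McIntosh \cite{McI}.

Section \ref{s:banach} deals with Banach spaces. There the above criterion is not sufficient, and compatibility does not even pass to direct summands. We prove that a finite chain of Banach spaces is a direct summand of a chain $(D(B^j))_{j=0}^N$, with $B$ sectorial, if and only if it has smoothing operators of Nash--Moser type. For $N=1$ and $N=2$ this answers the prescribed domain problem and the compatibility problem up to a summand. We do not obtain an exact criterion for general Banach spaces.

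\subsubsection*{Notation}
All spaces are complex. The symbols $\lesssim$ and $\eqsim$ denote one-sided and two-sided estimates whose constants do not depend on the vectors, indices or times that occur in them. An operator is called invertible if it has a bounded inverse, and isomorphisms are always surjective.

\section{Preliminaries}
We recall some standard material and introduce the coordinates in which the construction takes place.

\subsection{Sectorial operators and Schauder multipliers}
Let $\Sigma_\sigma=\{z\in\C\setminus\{0\}:|\arg z|<\sigma\}$. A closed and densely defined operator $B$ on a Banach space $X$ is \emph{sectorial} if for some $\sigma\in(0,\pi)$ its spectrum lies in $\overline{\Sigma_\sigma}$ and $z(z-B)^{-1}$ is uniformly bounded outside $\overline{\Sigma_\sigma}$. The infimum of these $\sigma$ is the angle $\omega(B)$. The map $A\mapsto A^{1/2}$ is a bijection from the invertible sectorial operators onto those of angle less than $\pi/2$, and it halves the angle. See \cite[Chapters 2 and 3]{Haase}.

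A \emph{Schauder decomposition} of $X$ is a sequence $(Q_k)_{k\geq0}$ of bounded projections such that $Q_jQ_k=0$ for $j\neq k$ and $x=\sum_kQ_kx$ for all $x\in X$. We allow $Q_k=0$. The associated \emph{dyadic multiplier} is the operator
\[Bx=\sum_{k\geq0}2^kQ_kx,\]
defined for those $x$ for which the series converges. The next lemma is well known (see \cite{BC} and \cite[Section 9.1]{Haase}).

\begin{lemma}\label{lem:multiplier}
A dyadic multiplier $B$ is invertible and sectorial with $\omega(B)=0$. For integers $i\geq1$ one has $B^{-i}=\sum_k2^{-ik}Q_k$, and $x\in D(B^i)$ if and only if $\sum_k2^{ik}Q_kx$ converges.
\end{lemma}
\begin{proof}
The partial sums of $\sum_kQ_k$ are uniformly bounded. By summation by parts, if $(m_k)$ has bounded variation and tends to zero, then $\sum_km_kQ_k$ converges strongly and has norm $\lesssim\sum_k|m_{k+1}-m_k|$. For $z\notin\overline{\Sigma_\sigma}$ the variation of $m_k=z/(z-2^k)$ is at most $\int_0^\infty|z||z-s|^{-2}\,ds\leq C_\sigma$. This gives the resolvent estimate for every $\sigma>0$. The other assertions follow by applying the projections $Q_k$.
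\end{proof}

\subsection{Triples}\label{ss:triples}
A \emph{triple} consists of Banach spaces $V\embed X\embed V_-$ with continuous and dense embeddings. It is a \emph{Hilbert triple} if all three are Hilbert spaces. No duality between $V$ and $V_-$ is assumed.

\begin{definition}\label{def:compatible}
An invertible operator $B$ on $X$ \emph{realizes} the triple if
\[D(B)=V\qquad\text{and}\qquad\|B^{-1}x\|_X\eqsim\|x\|_{V_-},\quad x\in X.\]
The triple is \emph{sectorially compatible} if it is realized by $A^{1/2}$ for some invertible sectorial operator $A$ on $X$.
\end{definition}

In \cite{SS} one asks for an isomorphism $V\to V_-$ whose part $A$ in $X$ is sectorial and satisfies $D(A^{1/2})=V$. This is the same notion. Indeed, if $D(A^{1/2})=V$, then $\|A^{-1/2}x\|_X\eqsim\|A^{-1}x\|_V$, and the latter is equivalent to $\|x\|_{V_-}$ precisely when $A$ extends to an isomorphism $V\to V_-$.

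By the closed graph theorem, $B$ realizes the triple if and only if it is the restriction to $V$ of an isomorphism $\wt B:X\to V_-$ with $\wt BV=X$. Viewed as an unbounded operator on $V_-$, the operator $\wt B$ is similar to $B$, and
\begin{equation}\label{eq:tower}
D(\wt B)=X,\qquad D(\wt B^2)=V.
\end{equation}

\subsection{Dyadic coordinates}\label{ss:coordinates}
Consider a Hilbert triple. Fix any self-adjoint operator $\Theta\geq1$ on $V_-$ with $D(\Theta)=V$, and set
\[P_k=\one_{[4^k,4^{k+1})}(\Theta),\qquad S_n=P_0+\dots+P_n,\qquad k,n\geq0.\]
Note that these projections are determined by the outer two spaces and $\Theta$. We equip $H_k=P_kV_-\subseteq V$ with the Hilbert norm $|h|=2^k\|h\|_{V_-}$, and we identify $x\in V_-$ with the sequence of its coordinates $x_k=P_kx$. For $s\in\R$ let $H^s$ be the space of sequences with $x_k\in H_k$ and
\[|x|_s^2:=\sum_{k\geq0}4^{sk}|x_k|^2<\infty.\]
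Then, with equivalent norms,
\[H^1=V,\qquad H^{-1}=V_-,\qquad H:=H^0=[V_-,V]_{\frac12}=(V_-,V)_{\frac12,2}.\]
The map $\Lambda x=(2^kx_k)_{k\geq0}$ is an isometry of $H^s$ onto $H^{s-1}$. We write $\ell^1_H$ and $\ell^\infty_H$ for the $\ell^1$-sum and the $\ell^\infty$-sum of the spaces $H_k$. By \cite[Theorem 5.6.1]{BL} these are the outer spaces in \eqref{eq:sandwich}. The space $\calF$ of finitely supported sequences is dense in $\ell^1_H$, in each $H^s$, and in $X$.

\subsection{Block matrices}
A \emph{matrix} is a family $T=(T_{jk})_{j,k\geq0}$ with $T_{jk}\in\calL(H_k,H_j)$. It is \emph{upper triangular} if $T_{jk}=0$ for $j>k$, and \emph{lower triangular} if $T_{jk}=0$ for $j<k$. The matrix of an operator $T$ is given by $T_{jk}=P_jT|_{H_k}$. If $\|T_{jk}\|\leq a_{j-k}$ for all $j,k$, then summation over the diagonals gives
\begin{equation}\label{eq:diagonals}
\|T\|_{\calL(H^s)}\leq\sum_{d\in\Z}2^{sd}a_d,\qquad
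\max\big\{\|T\|_{\calL(\ell^1_H)},\|T\|_{\calL(\ell^\infty_H)}\big\}\leq\sum_{d\in\Z}a_d.
\end{equation}
In particular, an upper triangular matrix with uniformly bounded entries acts boundedly on $V$, and a lower triangular one acts boundedly on $V_-$.

\section{Compatible Hilbert triples}\label{s:hilbert}

We can now state the solution of the compatibility problem.

\begin{theorem}\label{thm:main}
For a Hilbert triple $V\embed X\embed V_-$ the following are equivalent:
\begin{enumerate}[{\rm (1)}]
\item\label{it:comp} The triple is sectorially compatible.
\item\label{it:sect} The triple is realized by a sectorial operator.
\item\label{it:norms} The estimates \eqref{eq:moment} and \eqref{eq:split} hold.
\item\label{it:schauder} One has $\sup_n\|S_n\|_{\calL(X)}<\infty$, and $\|h\|_X\eqsim|h|$ for all $k\geq 0$ and $h\in H_k$.
\item\label{it:mult} The triple is realized by the dyadic multiplier of a Schauder decomposition of $X$.
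\end{enumerate}
In this case the operator $A$ in Definition \ref{def:compatible} can be chosen with $\omega(A)=0$.
\end{theorem}

The main point is \eqref{it:schauder}$\Rightarrow$\eqref{it:mult}. Under \eqref{it:schauder}, $(P_k)$ is a Schauder decomposition of $X$. However, its dyadic multiplier has domain $\Lambda^{-1}X$, and this equals $V$ only if $X=H$. We correct the domain by an upper triangular factor and the negative norm by a lower triangular factor. A diagonal factor then restores the eigenvalues.

\subsection{Necessary conditions}

\begin{proof}[Proof of Theorem \ref{thm:main}, \eqref{it:comp}$\Rightarrow$\eqref{it:sect}$\Rightarrow$\eqref{it:norms}$\Rightarrow$\eqref{it:schauder}]
The first implication is clear.

\eqref{it:sect}$\Rightarrow$\eqref{it:norms}: Let $B$ be sectorial and realize the triple. The operators $R_t=(1+tB)^{-1}$ and $tBR_t=I-R_t$ are bounded on $X$, uniformly in $t>0$. For $x\in X$ put $v=R_tx$. Then $x-v=tBv$, and hence
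\[t\|v\|_V+\|v\|_X+t^{-1}\|x-v\|_{V_-}\eqsim\|tBv\|_X+\|v\|_X\lesssim\|x\|_X.\]
This is \eqref{eq:split}. For arbitrary $v\in V$ the identity $v=BR_tB^{-1}v+tR_tBv$ gives $\|v\|_X\lesssim t^{-1}\|v\|_{V_-}+t\|v\|_V$. Minimizing over $t$ we obtain \eqref{eq:moment}.

\eqref{it:norms}$\Rightarrow$\eqref{it:schauder}: Let $x\in X$ and $n\geq0$. By \eqref{eq:split} with $t=2^{-n}$ there is a $v\in V$ with
\[2^{-n}|v|_1+\|v\|_X+2^n|x-v|_{-1}\lesssim\|x\|_X.\]
Write $S_nx=v+y-z$, where $y=S_n(x-v)$ and $z=(I-S_n)v$. Then
\[2^{-n}|y|_1\leq2^n|y|_{-1}\lesssim\|x\|_X,\qquad 2^n|z|_{-1}\leq2^{-n}|z|_1\lesssim\|x\|_X.\]
By \eqref{eq:moment}, $\|y\|_X+\|z\|_X\lesssim\|x\|_X$, and thus $\|S_nx\|_X\lesssim\|x\|_X$. Moreover,
\[|x_n|\leq2^{-n}|v|_1+2^n|x-v|_{-1}\lesssim\|x\|_X.\]
In particular $|h|\lesssim\|h\|_X$ for $h\in H_n$. The reverse estimate follows from \eqref{eq:moment}.
\end{proof}

\subsection{Triangular factorization}
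For the rest of this section we assume Theorem \ref{thm:main}\eqref{it:schauder}. Then $x=\sum_kx_k$ in $X$ for every $x\in X$, and
\begin{equation}\label{eq:l1linfty}
\ell^1_H\embed X\embed\ell^\infty_H.
\end{equation}
It follows that bounded operators $X\to H$ and $H\to X$ have matrices with uniformly bounded entries, and that composition corresponds to the matrix product. We will use the closed subspaces
\[F_n=S_nX,\qquad N_n=\{x\in X:x_k=0\text{ for }k<n\}\]
of $X$, with $F_{-1}=\{0\}$.

\begin{lemma}\label{lem:triangular}
For every $\varepsilon>0$ there are isomorphisms $U,L:X\to H$ such that the matrix of $U$ is upper triangular, the matrix of $L$ is lower triangular, and
\begin{equation}\label{eq:near}
\|(U-I)_{jk}\|\leq\varepsilon|j-k|^2,\qquad\|(L-I)_{jk}\|\leq\varepsilon|j-k|^2,\qquad j,k\geq0.
\end{equation}
\end{lemma}

The norms of $U$, $L$ and their inverses may blow up as $\varepsilon\to0$, but this does no harm. The first step of the proof is the Gram--Schmidt procedure. The second step uses the matrix analogue of the dilation $f(z)\mapsto f(rz)$ (cf.\ \cite{AABV}).

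\begin{proof}
{\em Step 1:} Let $G_n=F_n\ominus F_{n-1}$, where orthogonality refers to $X$. Since $\calF$ is dense, $X$ is the orthogonal sum of the spaces $G_n$. The map $P_n:F_n\to H_n$ is surjective with kernel $F_{n-1}$, so it maps $G_n$ bijectively onto $H_n$. Every $g\in G_n$ is orthogonal to $g-P_ng$, and therefore
\[|P_ng|\lesssim\|g\|_X\leq\|P_ng\|_X\lesssim|P_ng|.\]
Consequently
\[W\Big(\sum_{n\geq0}g_n\Big):=(P_ng_n)_{n\geq0},\qquad g_n\in G_n,\]
defines an isomorphism $W:X\to H$. It maps each $F_n$ onto itself. Hence the matrices of $W$ and $W^{-1}$ are upper triangular.

Next let $G_n'=N_n\ominus N_{n+1}$. As $N_0=X$ and $\bigcap_nN_n=\{0\}$, the space $X$ is also the orthogonal sum of the $G_n'$. The map $P_n:N_n\to H_n$ is surjective with kernel $N_{n+1}$. The same argument now gives an isomorphism $W':X\to H$ which maps $N_n$ onto $\{x\in H:x_k=0\text{ for }k<n\}$. Hence the matrices of $W'$ and its inverse are lower triangular. Let $C$ be a bound for the entries of these four matrices.

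{\em Step 2:} For a matrix $T$ and $r\in(0,1)$ put $T_r=(r^{|j-k|}T_{jk})_{j,k\geq0}$. If $T$ has uniformly bounded entries, then $T_r\in\calL(H)$ by \eqref{eq:diagonals}. If $T$ and $T'$ are both upper or both lower triangular, then $(TT')_r=T_rT'_r$. Thus $W_r$ is invertible on $H$ with inverse $(W^{-1})_r$, and
\[U:=(W^{-1})_rW:X\to H\]
is an isomorphism with an upper triangular matrix. As matrices, $U-I=(W^{-1})_r(W-W_r)$. For $j\leq k$ this gives
\[\|(U-I)_{jk}\|\leq C^2\sum_{l=j}^k(1-r^{k-l})\leq C^2(1-r)(k-j)^2.\]
In the same way $L:=((W')^{-1})_rW'$ is an isomorphism with a lower triangular matrix, and $\|(L-I)_{jk}\|\leq C^2(1-r)|j-k|^2$. It remains to take $r$ close to $1$.
\end{proof}

\subsection{Diagonalization}
The next lemma solves an inverse eigenvalue problem by a fixed point argument, in the spirit of Friedrichs' method of similar operators \cite{Fr}. The lacunarity of the eigenvalues compensates for the growth in \eqref{eq:near}.

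\begin{lemma}\label{lem:diag}
There is an absolute constant $\varepsilon_0>0$ with the following property. Let $U$ be an upper and $L$ a lower triangular matrix satisfying \eqref{eq:near} with $\varepsilon\leq\varepsilon_0$. Then there are a diagonal matrix $E$ and a matrix $\Psi$ with zero diagonal such that
\begin{equation}\label{eq:EPsi}
\|E_{jj}\|\leq\tfrac1{10},\qquad\|\Psi_{jk}\|\leq\tfrac1{10}2^{-|j-k|/2},
\end{equation}
and such that $\Phi=I+\Psi$ satisfies
\begin{equation}\label{eq:eigen}
2^j(I+E_{jj})(U\Phi)_{jk}=2^k(L\Phi)_{jk},\qquad j,k\geq0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\calE$ be the Banach space of matrices $Z$ with
\[\|Z\|_{\calE}:=\sup_{j,k\geq0}2^{|j-k|/2}\|Z_{jk}\|<\infty.\]
For $Z\in\calE$ the series defining the entries of $UZ$ and $LZ$ converge absolutely. Put $\theta_{jk}=2^{j-\max\{j,k\}}$, and define
\[(\Gamma_UZ)_{jk}=\theta_{jk}\sum_{l>j}U_{jl}Z_{lk},\qquad(\Gamma_LZ)_{jk}=\theta_{kj}\sum_{l<j}L_{jl}Z_{lk}.\]

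{\em Step 1:} We estimate $\Gamma_U$ and $\Gamma_L$ on $\calE$. Let $\|Z\|_{\calE}\leq1$ and $d=|j-k|$. If $j\geq k$, then $|l-k|=(l-j)+d$ for $l>j$, so that
\[\|(\Gamma_UZ)_{jk}\|\leq\varepsilon2^{-d/2}\sum_{n\geq1}n^22^{-n/2}.\]
If $j<k$, then $\theta_{jk}=2^{-d}$, and the substitution $n=l-k$ gives
\[\|(\Gamma_UZ)_{jk}\|\leq\varepsilon2^{-d}\sum_{n\in\Z}(d+|n|)^22^{-|n|/2}.\]
Both bounds are at most $c\varepsilon2^{-d/2}$, with an absolute constant $c$. For $\Gamma_L$ the first bound holds if $j\leq k$ and the second if $j>k$. With $\varepsilon_0=1/(100c)$, both operators have norm at most $\eta:=1/100$ on $\calE$.

{\em Step 2:} Write $Z\in\calE$ as $Z=E+\Psi$, where $E$ is its diagonal part, and put $\Phi=I+\Psi$. After division by $2^{\max\{j,k\}}$, equation \eqref{eq:eigen} reads
\[\theta_{jk}(I+E_{jj})\Phi_{jk}+(I+E_{jj})(\Gamma_U\Phi)_{jk}=\theta_{kj}\Phi_{jk}+(\Gamma_L\Phi)_{jk}.\]
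This is the same as $c_{jk}Z_{jk}+\mathcal N(Z)_{jk}=0$, where $c_{jj}=1$, $c_{jk}=\theta_{jk}-\theta_{kj}$ for $j\neq k$, and
\[\mathcal N(Z)_{jk}=\theta_{jk}E_{jj}\Psi_{jk}+(I+E_{jj})(\Gamma_U\Phi)_{jk}-(\Gamma_L\Phi)_{jk}.\]
Note that $|c_{jk}|\geq1/2$ and $0<\theta_{jk}\leq1$. Let $Z$ and $Z'$ lie in the closed ball of radius $\delta:=1/10$ in $\calE$. Then $\|\Phi\|_{\calE}\leq1$, and Step 1 yields
\begin{align*}
\|\mathcal N(Z)\|_{\calE}&\leq\delta^2+(2+\delta)\eta\leq\delta/2,\\
\|\mathcal N(Z)-\mathcal N(Z')\|_{\calE}&\leq\big(2\delta+(3+\delta)\eta\big)\|Z-Z'\|_{\calE}\leq\tfrac14\|Z-Z'\|_{\calE}.
\end{align*}
Therefore $Z\mapsto(-c_{jk}^{-1}\mathcal N(Z)_{jk})_{j,k\geq0}$ is a strict contraction of this ball into itself. Its fixed point satisfies \eqref{eq:EPsi} and \eqref{eq:eigen}.
\end{proof}

\subsection{Construction of the operator}

\begin{proof}[Proof of Theorem \ref{thm:main}, \eqref{it:schauder}$\Rightarrow$\eqref{it:mult}$\Rightarrow$\eqref{it:comp}]
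Take $U$ and $L$ from Lemma \ref{lem:triangular} with $\varepsilon=\min\{\varepsilon_0,1/12\}$, and take $E$, $\Psi$, $\Phi$ from Lemma \ref{lem:diag}.

{\em Step 1: The domains.} Since $\sum_{n\geq1}n^22^{-n}=6$, it follows from \eqref{eq:diagonals} and \eqref{eq:near} that the matrix $U-I$ has norm at most $1/2$ on $H^1$, and that $L-I$ has norm at most $1/2$ on $H^{-1}$. By the density of $\calF$, the operator $U$ therefore restricts to an automorphism of $V$, and $L$ extends to an automorphism $\wt L$ of $V_-$. In particular $\wt L^{-1}H=X$. The diagonal matrix $I+E$ is invertible on every $H^s$. Define
\[\wt B=\wt L^{-1}(I+E)\Lambda U.\]
All arrows in
\[X\xrightarrow{\ U\ }H\xrightarrow{(I+E)\Lambda}V_-\xrightarrow{\ \wt L^{-1}\ }V_-,
\qquad
V\xrightarrow{\ U\ }V\xrightarrow{(I+E)\Lambda}H\xrightarrow{\ \wt L^{-1}\ }X\]
are isomorphisms. Hence $B=\wt B|_V$ realizes the triple.

{\em Step 2: The eigenvectors.} By \eqref{eq:diagonals} and \eqref{eq:EPsi}, the norm of $\Psi$ on $\ell^1_H$ and on $\ell^\infty_H$ is at most $\frac15\sum_{n\geq1}2^{-n/2}<\frac12$. Thus $\Phi$ is invertible on both spaces, and the two inverses are given by the same Neumann series. Let $h\in H_k$. Then $\Phi h\in\ell^1_H\subseteq X$, and \eqref{eq:eigen} says that $(I+E)\Lambda U\Phi h$ and $2^kL\Phi h$ have the same coordinates. It follows that $\wt B\Phi h=2^k\Phi h$, that is,
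\begin{equation}\label{eq:eigenvector}
B^{-1}\Phi h=2^{-k}\Phi h,\qquad h\in H_k.
\end{equation}

{\em Step 3: The decomposition.} The operators $Q_k=\Phi P_k\Phi^{-1}$ map $\ell^\infty_H$ boundedly into $\ell^1_H$. By \eqref{eq:l1linfty} they are bounded projections on $X$, and $Q_jQ_k=0$ for $j\neq k$. On $\ell^\infty_H$ we have
\begin{equation}\label{eq:partial}
\sum_{k=0}^nQ_k=\Phi S_n\Phi^{-1}=S_n+(\Psi S_n-S_n\Psi)\Phi^{-1}.
\end{equation}
The commutator has the entries $(\one_{k\leq n}-\one_{j\leq n})\Psi_{jk}$. For each $d\geq1$, at most $2d$ of the entries with $|j-k|=d$ are nonzero. Hence
\[\|\Psi S_n-S_n\Psi\|_{\calL(\ell^\infty_H,\ell^1_H)}\leq\tfrac15\sum_{d\geq1}d\,2^{-d/2}<\infty,\]
uniformly in $n$. By \eqref{eq:l1linfty} and the assumption on $S_n$, the operators in \eqref{eq:partial} are uniformly bounded on $X$. For $x\in\ell^1_H$ one has $\Phi S_n\Phi^{-1}x\to x$ in $\ell^1_H$, and $\ell^1_H$ is dense in $X$. Thus $(Q_k)$ is a Schauder decomposition of $X$. By \eqref{eq:eigenvector}, $B^{-1}=\sum_k2^{-k}Q_k$, so $B$ is its dyadic multiplier. This proves \eqref{it:mult}.

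Finally, if \eqref{it:mult} holds, then $\omega(B)=0$ by Lemma \ref{lem:multiplier}. Hence $A=B^2$ is invertible and sectorial of angle zero, and $A^{1/2}=B$. This proves \eqref{it:comp} and the last assertion.
\end{proof}

\section{Consequences and an example}\label{s:consequences}

\subsection{The domain of the adjoint}
Let $V$ and $W$ be Hilbert spaces which are continuously and densely embedded in a Hilbert space $X$. Let $V_-$ be the antidual of $W$, i.e.\ the completion of $X$ in the norm
\[\|x\|_{V_-}=\sup\{|(x,w)_X|:\|w\|_W\leq1\}.\]

\begin{corollary}\label{cor:adjoint}
In this situation the following are equivalent:
\begin{enumerate}[{\rm (1)}]
\item There is a generator $G$ of a strongly continuous semigroup on $X$ with $D(G)=V$ and $D(G^*)=W$.
\item There is such a generator for which $-G$ is a dyadic multiplier. In particular, the semigroup is exponentially stable and analytic of angle $\pi/2$.
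\item The estimates \eqref{eq:moment} and \eqref{eq:split} hold.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $J:W\to X$ be the embedding, so that $\|x\|_{V_-}=\|J^*x\|_W$. Let $B$ be invertible with $D(B)=V$. Then $D(B^*)$ is the range of $(B^{-1})^*$. By Douglas' range inclusion theorem \cite{Douglas}, this range equals the range of $J$ if and only if $\|B^{-1}x\|_X\eqsim\|J^*x\|_W$. Thus $D(B^*)=W$ if and only if $B$ realizes the triple. If $G$ is a generator, then $\lambda-G$ is invertible and sectorial for large $\lambda>0$. Theorem \ref{thm:main} now gives (1)$\Rightarrow$(3)$\Rightarrow$(2), and (2)$\Rightarrow$(1) is trivial.
\end{proof}

\subsection{Stochastic maximal regularity}
We call $A$ a \emph{compatible generator} for a Hilbert triple if $A$ is as in Definition \ref{def:compatible} and $-A$ generates a strongly continuous semigroup on $X$. Let $\beta$ be a Brownian motion and $p\in[2,\infty)$. Such an $A$ has \emph{stochastic maximal $L^p$-regularity} if
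\[\Big\|t\mapsto\int_0^te^{-(t-s)A}g(s)\,d\beta(s)\Big\|_{L^p(\Omega\times\R_+;V)}\lesssim\|g\|_{L^p(\Omega\times\R_+;X)}\]
for all adapted step processes $g$ with values in $D(A)$. Agresti and Veraar \cite[Theorem 4.1, Lemma 4.2 and Proposition 4.8]{AV} proved that in this case the semigroup is analytic and exponentially stable, and that
\begin{equation}\label{eq:squarefunction}
\int_0^\infty\|e^{-tA}x\|_V^2\,dt\lesssim\|x\|_X^2,\qquad x\in X.
\end{equation}

\begin{corollary}\label{cor:SMR}
For a Hilbert triple the following are equivalent:
\begin{enumerate}[{\rm (1)}]
\item There is a compatible generator with stochastic maximal $L^p$-regularity for some $p\in[2,\infty)$.
\item There is a compatible generator with stochastic maximal $L^2$-regularity.
\item The estimates \eqref{eq:moment} and \eqref{eq:split} hold, and $X\embed[V_-,V]_{1/2}$.
\end{enumerate}
\end{corollary}
\begin{proof}
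Let $A$ be a compatible generator whose semigroup is analytic and exponentially stable. By \eqref{eq:tower}, the semigroup extends to a similar semigroup on $V_-$ whose generator has domain $V$. The semigroup description of real interpolation spaces \cite[Section 1.14.5]{Tr} gives
\[\int_0^\infty\|e^{-tA}x\|_V^2\,dt\eqsim\|x\|_{(V_-,V)_{1/2,2}}^2\eqsim|x|_0^2.\]
Thus \eqref{eq:squarefunction} is equivalent to $X\embed H$. Together with Theorem \ref{thm:main} and the results quoted above, this proves (1)$\Rightarrow$(3). If (3) holds, then the operator $A$ of angle zero from Theorem \ref{thm:main} satisfies \eqref{eq:squarefunction}, and (2) follows from the It\^o isometry and Fubini's theorem. Finally, (2) implies (1).
\end{proof}

\subsection{Muckenhoupt weights}\label{ss:weights}
Let $w$ be a weight on the circle $\T$ with $w,1/w\in L^1(\T)$, and let $X=L^2(\T,w)$. Let $V$ and $V_-$ be the spaces of formal series $\sum_{n\in\Z}c_ne^{in\xi}$ for which $(2^{|n|}c_n)$, respectively $(2^{-|n|}c_n)$, is square summable. Since
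\[V\embed C(\T)\embed X\embed L^1(\T)\embed V_-,\]
and the trigonometric polynomials are dense in all of these spaces, we obtain a Hilbert triple.

\begin{proposition}\label{prop:A2}
This triple always satisfies \eqref{eq:sandwich}. It is sectorially compatible if and only if $w\in A_2$.
\end{proposition}
\begin{proof}
Let $\Theta$ be the Fourier multiplier with symbol $4^{|n|}$. Then $H_k$ is spanned by $e^{\pm ik\xi}$, and $|h|\eqsim\|h\|_{L^1}\eqsim\|h\|_{L^\infty}$ on $H_k$. Hence $\|h\|_X\eqsim|h|$. Also $|x_k|\lesssim\|x\|_{L^1}\lesssim\|x\|_X$. This gives \eqref{eq:l1linfty}, which is \eqref{eq:sandwich}. The $S_n$ are the partial sum operators of the Fourier series. By the theorem of Hunt, Muckenhoupt and Wheeden \cite{HMW}, they are uniformly bounded on $L^2(\T,w)$ if and only if $w\in A_2$. Now apply Theorem \ref{thm:main}.
\end{proof}

Here $[V_-,V]_{1/2}=L^2(\T)$, which equals $X$ only if $w$ is bounded above and below. Every other $A_2$-weight gives a compatible triple which does not come from an operator with bounded imaginary powers.

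\section{Coercive forms}\label{s:forms}

We now regard $V_-$ as the ground space and $X$ as a form domain. A sesquilinear form $\fa$ on $X$ is called \emph{coercive} if it is bounded and $\operatorname{Re}\fa(x,x)\gtrsim\|x\|_X^2$. The associated operator $A_\fa$ on $V_-$ is given by $(A_\fa x,y)_{V_-}=\fa(x,y)$ for $y\in X$. Its domain consists of all $x\in X$ for which $\fa(x,\cdot)$ is continuous in the norm of $V_-$. It is invertible and m-accretive, and $D(A_\fa)$ is dense in $X$.

By \cite{McI}, $D(A_\fa^{1/2})$ may differ from $X$. Nevertheless, form domains and square root domains give rise to the same class of triples.

\begin{theorem}\label{thm:forms}
A Hilbert triple is sectorially compatible if and only if there is a coercive form $\fa$ on $X$ with $D(A_\fa)=V$. In this case one can achieve $|\arg\fa(x,x)|\leq\arccos(1/K)$ for all $x\neq0$, where $K=\sup_n\|S_n\|_{\calL(X)}$.
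\end{theorem}

The proof uses Arveson's distance formula \cite{Arveson} (see also \cite[Chapter 9]{Davidson}) in the following form. Let $(p_n)$ be an increasing sequence of orthogonal projections on a Hilbert space which converges strongly to $I$, and let $T$ be a bounded operator. Then the distance from $T$ to the algebra of bounded operators leaving the range of every $p_n$ invariant is attained, and it equals $\sup_n\|(I-p_n)Tp_n\|$. This yields a version of the Helson--Szeg\H{o} theorem \cite{HS} for decompositions. For a version in finite subdiagonal algebras see \cite{LX}.

\begin{lemma}\label{lem:HS}
Assume Theorem \ref{thm:main}\eqref{it:schauder} and $X\neq\{0\}$, and let $\rho=(1-K^{-2})^{1/2}$. There is an $R\in\calL(X)$ such that $\|I-R\|\leq\rho$ and $RF_n\perp N_{n+1}$ for all $n\geq0$.
\end{lemma}
\begin{proof}
For unit vectors $x\in F_n$ and $y\in N_{n+1}$ we have
\[1=\|S_n(x-(x,y)_Xy)\|_X^2\leq K^2(1-|(x,y)_X|^2),\]
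so that $|(x,y)_X|\leq\rho$. On $X\oplus X$ let $p_n$ be the orthogonal projection onto $N_{n+1}^\perp\oplus F_n$, and let $T(x',x)=(x,0)$. The $p_n$ increase to $I$, and $\|(I-p_n)Tp_n\|\leq\rho$. Hence there is an operator $T'$ with $\|T-T'\|\leq\rho$ which leaves these subspaces invariant. Let $Rx$ be the first component of $T'(0,x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:forms}]
{\em Step 1:} Suppose that $D(A_\fa)=V$, so that $\|A_\fa v\|_{V_-}\eqsim\|v\|_V$. Then \eqref{eq:moment} follows from $\|v\|_X^2\lesssim|(A_\fa v,v)_{V_-}|$. For $x\in X$ and $t>0$ put $v=(1+t^2A_\fa)^{-1}x$. Since $x-v=t^2A_\fa v$, we have $\|x-v\|_{V_-}^2=t^2\fa(v,x-v)$, and therefore
\[t^{-2}\|x-v\|_{V_-}^2+\operatorname{Re}\fa(v,v)=\operatorname{Re}\fa(v,x)\lesssim\|v\|_X\|x\|_X.\]
This gives first $\|v\|_X\lesssim\|x\|_X$, and then $t\|v\|_V\eqsim t^{-1}\|x-v\|_{V_-}\lesssim\|x\|_X$. Hence \eqref{eq:split} holds, and the triple is compatible by Theorem \ref{thm:main}.

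{\em Step 2:} Suppose that the triple is compatible and $X\neq\{0\}$. Put $\fa(x,y)=(Rx,y)_X$, with $R$ from Lemma \ref{lem:HS}. Then $|\fa(x,x)-\|x\|_X^2|\leq\rho\|x\|_X^2$. Thus $\fa$ is coercive and $|\arg\fa(x,x)|\leq\arcsin\rho=\arccos(1/K)$.

To find the domain, define a bounded operator $M:X\to\ell^\infty_H$ by
\[((Mx)_j,h)_H=\fa(x,h),\qquad j\geq0,\ h\in H_j.\]
As $\calF$ is dense in $X$ and $\fa$ is coercive, $M$ is injective. Moreover, $x\in D(A_\fa)$ if and only if $|\fa(x,y)|\leq C_x|y|_{-1}$ for all $y\in\calF$, and this holds if and only if $Mx\in H^1=V$. It therefore suffices to show that $MV=V$.

Since $H_j\subseteq N_{n+1}$ for $j>n$, we have $MF_n\subseteq F_n$. So the matrix of $M$ is upper triangular with uniformly bounded entries, and $M$ restricts to a bounded operator on $V$ by \eqref{eq:diagonals}. Let $h\in H_k$. The Lax--Milgram lemma on $F_k$ gives a unique $x\in F_k$ with $\fa(x,y)=(h,y_k)_H$ for all $y\in F_k$, and $\|x\|_X\lesssim|h|$ by \eqref{eq:l1linfty}. Because $Mx\in F_k$, it follows that $Mx=h$. Setting $M'h=x$, we obtain another upper triangular matrix with uniformly bounded entries. Thus $M'\in\calL(V)$. The identity $MM'=I$ extends from $\calF$ to $V$, and hence $MV=V$.
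\end{proof}

\begin{corollary}\label{cor:kato}
Let $X\embed V_-$ be a dense embedding of Hilbert spaces, and let $\fa$ be a coercive form on $X$.
\begin{enumerate}[{\rm (1)}]
\item There is an invertible sectorial operator $A$ on $V_-$ of angle zero such that $D(A)=D(A_\fa)$ and $D(A^{1/2})=X$.
\item The projections $\one_{[4^k,4^{k+1})}(1+|A_\fa|)$ form a Schauder decomposition of $X$. It is unconditional if and only if $D(A_\fa^{1/2})=X$.
\end{enumerate}
Conversely, let $(P_k)$ be any Schauder decomposition of a Hilbert space $X$. Then there are a Hilbert space $V_-\supseteq X$, in which the $P_k$ are orthogonal, and a coercive form $\fa$ on $X$ such that $A_\fa$ has the same domain as $\sum_k4^kP_k$. One has $D(A_\fa^{1/2})=X$ if and only if $(P_k)$ is unconditional in $X$.
\end{corollary}
\begin{proof}
Put $V=D(A_\fa)$ and $\Theta=1+|A_\fa|$. By Theorem \ref{thm:forms}, all assertions of Theorem \ref{thm:main} hold. Then (1) follows from \eqref{eq:tower} with $A=\wt B^2$, and the first part of (2) is Theorem \ref{thm:main}\eqref{it:schauder}. Since $A_\fa$ is m-accretive, $D(A_\fa^{1/2})=[V_-,V]_{1/2}=H$ by \cite{Lions62}. Averaging over signs shows that a decomposition of a Hilbert space is unconditional if and only if $\|x\|_X^2\eqsim\sum_k\|x_k\|_X^2$. In our situation this means that $X=H$.

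For the converse, equip $H_k=P_kX$ with the norm of $X$, and take $V=H^1$, $V_-=H^{-1}$ and $\Theta=\Lambda^2$. Theorem \ref{thm:main}\eqref{it:schauder} holds by construction, so Theorem \ref{thm:forms} provides the form. The last assertion follows as before.
\end{proof}

\section{Chains of Banach spaces}\label{s:banach}

\subsection{Smoothing operators}
Let $N\geq1$. A \emph{chain} consists of Banach spaces $X_N\embed\dots\embed X_0$ with continuous and dense embeddings. We write $\|\cdot\|_j$ for the norm of $X_j$. A chain is a \emph{tower} if $X_j=D(B^j)$ for all $j$ and some invertible sectorial operator $B$ on $X_0$. It is a \emph{dyadic tower} if $B$ can be taken to be a dyadic multiplier. For $N=2$, a dyadic tower is a compatible triple and a compatible triple is a tower (see Subsection \ref{ss:triples}). The chain $(X_j)$ is a \emph{retract} of $(Y_j)$ if there are linear maps $\iota:X_0\to Y_0$ and $\pi:Y_0\to X_0$ with $\pi\iota=I$ which are bounded $X_j\to Y_j$ and $Y_j\to X_j$ for every $j$.

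\begin{definition}\label{def:smoothing}
Operators $T_n\in\calL(X_0,X_N)$, $n\geq0$, are \emph{smoothing operators} for the chain if $T_nx\to x$ in $X_N$ for all $x\in X_N$, and if for $0\leq i\leq j\leq N$,
\begin{equation}\label{eq:smoothing}
\|T_n\|_{\calL(X_i,X_j)}\lesssim2^{(j-i)n},\qquad\|I-T_n\|_{\calL(X_j,X_i)}\lesssim2^{-(j-i)n}.
\end{equation}
\end{definition}

These are the estimates used in the Nash--Moser scheme \cite{Moser}. For $N=1$ they say that the couple is quasi-linearizable in the sense of Peetre (see \cite[Section 1.8.4]{Tr}). For $N=2$ they imply \eqref{eq:moment} and \eqref{eq:split}, with a vector $v$ in \eqref{eq:split} which depends linearly on $x$. It is classical that towers have smoothing operators. The converse holds up to a summand.

\begin{theorem}\label{thm:banach}
For a chain $(X_j)_{j=0}^N$ of Banach spaces the following are equivalent:
\begin{enumerate}[{\rm (1)}]
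\item The chain has smoothing operators.
\item The chain is a retract of a tower.
\item There is a dyadic tower $(Z_j)_{j=0}^N$ such that $(X_j\oplus Z_j)_{j=0}^N$ is a dyadic tower.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (3)$\Rightarrow$(2) is clear.

(2)$\Rightarrow$(1): If $T_n$ are smoothing operators for $(Y_j)$, then $\pi T_n\iota$ are smoothing operators for the retract. So we may assume that $X_j=D(B^j)$. Put $R_n=(1+2^{-n}B)^{-1}$ and $T_n=I-(I-R_n^N)^N$. The polynomial $1-(1-r^N)^N$ is divisible by $r^N$, and $(1-r^N)^N$ is divisible by $(1-r)^N$. Since $2^{-n}BR_n=I-R_n$, the operators
\[(2^{-n}B)^lT_n\qquad\text{and}\qquad(2^{-n}B)^{-l}(I-T_n),\qquad0\leq l\leq N,\]
are fixed polynomials in $R_n$. On each $X_j$ the $R_n$ are uniformly bounded and converge strongly to $I$. This proves (1).

(1)$\Rightarrow$(3): The proof has three steps. The first is a form of Richardson extrapolation, and the last is Pe{\l}czy\'nski's decomposition argument.

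{\em Step 1:} The operators $I-(I-T_n)^2=T_n(2-T_n)$ are smoothing operators as well, and $2^{(N-j)n}\|(I-T_n)^2x\|_j\lesssim\|x-T_nx\|_N$. Replacing $T_n$ by these operators, we may assume that
\begin{equation}\label{eq:littleo}
2^{(N-j)n}\|x-T_nx\|_j\to0,\qquad x\in X_N,\ 0\leq j\leq N.
\end{equation}
Put $T_n=0$ for $n<0$ and $D_k=T_k-T_{k-1}$. For all $0\leq i,j\leq N$ and $x\in X_i$,
\begin{equation}\label{eq:Dk}
2^{(i-j)k}\|D_kx\|_j\lesssim\|x\|_i,\qquad\lim_{k\to\infty}2^{(i-j)k}\|D_kx\|_j=0.
\end{equation}
Indeed, the bound follows from the first estimate in \eqref{eq:smoothing} if $i\leq j$, and from the second if $i>j$. The limit follows from \eqref{eq:littleo} if $x\in X_N$, and by density in general. In the same way $T_nx\to x$ in $X_i$.

Choose a polynomial $p(z)=\sum_{m=0}^{2N}c_mz^m$ with $p(1)=1$ and $p(2^l)=0$ for all integers $l$ with $0<|l|\leq N$. Define $\Delta_k=\sum_mc_mD_{k-m}$. With $l=i-j$ we have
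\[\sum_{k=0}^n2^{lk}\Delta_kx=p(2^l)\sum_{k=0}^n2^{lk}D_kx-\sum_{m=0}^{2N}c_m2^{lm}\sum_{n-m<k\leq n}2^{lk}D_kx.\]
The first term on the right equals $T_nx$ if $i=j$ and vanishes otherwise. The second is controlled by \eqref{eq:Dk}. Hence, for $x\in X_i$,
\begin{equation}\label{eq:moments}
\sup_{n\geq0}\Big\|\sum_{k=0}^n2^{(i-j)k}\Delta_kx\Big\|_j\lesssim\|x\|_i,\qquad\sum_{k\geq0}2^{(i-j)k}\Delta_kx=\delta_{ij}x\ \text{ in }X_j.
\end{equation}

{\em Step 2:} Let $Y$ be the space of sequences $y=(y_k)_{k\geq0}$ in $X_N$ such that $\sum_k2^{-jk}y_k$ converges in $X_j$ for each $j=0,\dots,N$. It is a Banach space under the norm
\[\|y\|_Y=\max_{0\leq j\leq N}\ \sup_{n\geq0}\Big\|\sum_{k=0}^n2^{-jk}y_k\Big\|_j.\]
By the Cauchy criterion, the coordinate projections form a Schauder decomposition of $Y$. Let $B$ be its dyadic multiplier and let $Y_i=D(B^i)$. By Lemma \ref{lem:multiplier}, $Y_i$ consists of the sequences $y$ with $(2^{ik}y_k)_{k\geq0}\in Y$. Define
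\[\iota x=(\Delta_kx)_{k\geq0},\qquad\pi y=\sum_{k\geq0}y_k.\]
Taking $j=i$ in the definition of $Y$ shows that $\pi:Y_i\to X_i$ is bounded. By \eqref{eq:moments}, $\iota:X_i\to Y_i$ is bounded and $\pi\iota=I$.

{\em Step 3:} The chain $Z_i=\ell^2(Y_i)$ is a dyadic tower, for the decomposition which acts in each component. With $q=I-\iota\pi$, the map
\[(x,y^1,y^2,\dots)\mapsto(\iota x+qy^1,\ \iota\pi y^1+qy^2,\ \iota\pi y^2+qy^3,\ \dots)\]
is an isomorphism $X_i\oplus Z_i\to Z_i$ for all $i$ simultaneously. Its inverse is
\[(z^1,z^2,\dots)\mapsto(\pi z^1,\ qz^1+\iota\pi z^2,\ qz^2+\iota\pi z^3,\ \dots).\]
Transporting the decomposition along this map proves (3).
\end{proof}

\subsection{Counterexamples}
By Theorem \ref{thm:main}, no summand is needed for a chain of three Hilbert spaces. Our last result shows that neither the Hilbert structure nor the restriction to three spaces can be dropped.

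\begin{proposition}\label{prop:counter}
There are chains with smoothing operators which are not towers
\begin{enumerate}[{\rm (1)}]
\item for every $N\geq1$, consisting of weighted $\ell^p$-spaces with $1<p<\infty$;
\item for $N=3$, consisting of Hilbert spaces.
\end{enumerate}
\end{proposition}
\begin{proof}
(1): Let $X_j=\{x:(2^{jk}x_k)_{k\geq0}\in\ell^{p_j}\}$, where the exponents $p_j\in(1,\infty)$ are not all equal. The coordinate truncations are smoothing operators. The spaces in a tower are mutually isomorphic, whereas the $X_j$ are not.

(2): In the setting of Subsection \ref{ss:weights} take the $A_2$-weight $w(\xi)=|\xi|^{1/2}$, $|\xi|\leq\pi$, and let
\[X_0=H^{-2},\qquad X_1=H^{-1},\qquad X_2=L^2(\T,w),\qquad X_3=H^1.\]
The $P_k$ form a Schauder decomposition of each $X_j$, and $\|h\|_j\eqsim2^{(j-2)k}|h|$ on $H_k$. Summing geometric series, we see that the $S_n$ are smoothing operators. Suppose that $X_j=D(B^j)$ for an invertible operator $B$. Then $B^{-1}$ is an isomorphism of the couple $(X_0,X_2)$ onto the couple $(X_1,X_3)$. By \eqref{eq:l1linfty} and \cite[Theorem 5.6.1]{BL},
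\[(X_0,X_2)_{\frac12,2}=H^{-1}=X_1,\qquad(X_1,X_3)_{\frac12,2}=L^2(\T).\]
Hence $L^2(\T,w)=X_2=B^{-1}X_1=L^2(\T)$, which is false.
\end{proof}

\begin{remark}
By Theorem \ref{thm:banach} and Proposition \ref{prop:counter}(1), a direct summand of a compatible Banach triple need not be compatible. Thus no condition that passes to retracts can characterize compatibility in Banach spaces. Among the necessary conditions that pass to retracts, the existence of smoothing operators is the strongest.
\end{remark}

\end{document}
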